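\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\emp}{\emptyset}
\newcommand{\ber}{\mathbb R}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\pf}{{\mathcal P}_f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Translation density determines Banach density in every left amenable semigroup but need not equal it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glasscock, Hindman, and Strauss proved that F\o lner density $d$, Banach density $d^*$, and translation density $d_t$ agree in every semigroup with the {\it Strong F\o lner Condition\/} (SFC), and they asked whether $d^*=d_t$ in every left amenable semigroup. We show that every left amenable semigroup $S$ satisfies $d^*(A)=\inf_{x\in S}d_t(x^{-1}A)$. The infimum cannot be dropped: a right cancellative left amenable semigroup has $d^*=d_t$ only if it satisfies SFC. If such a semigroup is countable and fails SFC, it has subsets with $d^*(A)=0$ and $d_t(A)$ arbitrarily close to $1$. We also prove that an arbitrary semigroup is left amenable if and only if the translation densities of the cells of each finite partition add up to at least $1$. Consequently, a right cancellative semigroup satisfies SFC if and only if $d_t$ is subadditive. Finally, we strengthen the equality $d=d^*$. Under SFC, all left invariant means are limits of averages along F\o lner nets if and only if $S$ does not have two disjoint finite left ideals, and they always lie in the closed convex hull of such limits.
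\end{abstract}

\section{Four notions of density in semigroups}

We mostly use the notation of \cite{GHS}. Thus $\pf(X)$ is the collection of nonempty finite subsets of $X$. For an element $x$ and a subset $A$ of a semigroup $(S,\cdot)$, we put $\lambda_x(y)=xy$, $\rho_x(y)=yx$, $x^{-1}A=\lambda_x^{-1}[A]$, and $Ax^{-1}=\rho_x^{-1}[A]$. The set $A$ is {\it thick\/} if every $F\in\pf(S)$ has a right translate $Fs$ inside $A$. Ideals are always nonempty, while cells of partitions may be empty.

\subsection{Banach density and F\o lner density}

A {\it mean\/} on $S$ is a positive linear functional $\nu$ on $l_\infty(S)$ with $\nu(\chi_S)=1$. We abbreviate $\nu(\chi_A)$ to $\nu(A)$. The means form a weak* compact convex set $MN(S)$, on which $S$ acts by the continuous affine maps $(x\nu)(f)=\nu(f\circ\lambda_x)$. The fixed points of this action are the {\it left invariant means\/}. They form the set $LIM(S)$, and $S$ is {\it left amenable\/} when $LIM(S)\neq\emp$.

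\begin{definition}
If $(S,\cdot)$ is left amenable, the {\it Banach density\/} of $A\subseteq S$ is $d^*(A)=\sup\{\nu(A):\nu\in LIM(S)\}$.
\end{definition}

Clearly $d^*$ is subadditive and $d^*(x^{-1}A)=d^*(A)$ for all $x$ and $A$.

\begin{definition}
Let $(S,\cdot)$ be a semigroup.
\begin{itemize}
\item[(a)] Given $H\in\pf(S)$ and $\epsilon>0$, call $K\in\pf(S)$ {\it $(H,\epsilon)$-invariant\/} when $|K\setminus xK|<\epsilon|K|$ for each $x\in H$. We say that $S$ satisfies SFC when such a set $K$ exists for all $H$ and $\epsilon$.
\item[(b)] A {\it F\o lner net\/} is a net in $\pf(S)$ which, for all $H$ and $\epsilon$, is eventually $(H,\epsilon)$-invariant.
\item[(c)] For $F\in\pf(S)$, let $\mu_F$ be the mean which averages over $F$. The set $LIM_0(S)$ consists of the weak* cluster points of the nets $\langle\mu_{F_\alpha}\rangle$, where $\langle F_\alpha\rangle$ is a F\o lner net.
\item[(d)] If $S$ satisfies SFC, the {\it F\o lner density\/} $d(A)$ is the supremum of the numbers $\gamma$ such that, for all $H$ and $\epsilon$, some $(H,\epsilon)$-invariant $K$ has $\mu_K(A)\geq\gamma$.
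\end{itemize}
\end{definition}

By \cite[Lemma 1.11 and Theorem 1.14]{GHS}, if $S$ satisfies SFC, then $\emp\neq LIM_0(S)\subseteq LIM(S)$ and $d(A)=\max\{\nu(A):\nu\in LIM_0(S)\}$. In particular SFC implies left amenability. Klawe \cite{K} showed that the converse is false.

\subsection{Translation density}

\begin{definition}
In any semigroup $(S,\cdot)$, the {\it translation density\/} of $A\subseteq S$ is
$$d_t(A)=\inf_{F\in\pf(S)}\ \max_{s\in S}\frac{|F\cap As^{-1}|}{|F|}\,.$$
\end{definition}

For amenable groups, the equality $d_t=d^*$ comes from the work of Solecki \cite{So} and Banakh \cite{B}. Bergelson and Glasscock \cite[Theorem 3.5]{BG} obtained it for left cancellative semigroups with SFC and for commutative semigroups. The strongest earlier result known to us is the following.

\begin{theorem}[{\cite[Theorem 3.15]{GHS}}]\label{GHS}
If $(S,\cdot)$ satisfies SFC, then $d$, $d^*$, and $d_t$ agree on all subsets of $S$.
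\end{theorem}

Both $d^*$ and $d_t$ make sense without SFC. In \cite[Question 1.19]{GHS} it is asked whether they agree in all left amenable semigroups, and whether one always has $d_t(x^{-1}A)\geq d_t(A)$.

In Theorem \ref{limit} we remove SFC from the hypothesis, proving that $d^*(A)=\inf_x d_t(x^{-1}A)$ in every left amenable semigroup. In Theorem \ref{gap} and Corollary \ref{converse} we prove the converse of Theorem \ref{GHS} for a class which contains all right cancellative left amenable semigroups. Both questions therefore have negative answers. Theorem \ref{partition} describes what happens without left amenability, and Theorem \ref{LIM0} strengthens the equality $d=d^*$ to a statement about individual means.

\subsection{Weighted translation density}

Our arguments compare $d_t$ with the density obtained by allowing repetitions in the set $F$.

\begin{definition}
In any semigroup $(S,\cdot)$, the {\it weighted translation density\/} of $A\subseteq S$ is
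$$d_w(A)=\inf\Big\{\max_{s\in S}\frac{|\{i:a_is\in A\}|}{m}:m\in\ben\hbox{ and }a_1,\ldots,a_m\in S\Big\}\,.$$
\end{definition}

Evidently $d_w\leq d_t$. On groups, $d_t$ and $d_w$ are the right Solecki densities $\sigma^R$ and $\sigma_R$ of \cite{B}. The next lemma is a standard consequence of a theorem of Day. For groups it appears in \cite[Section 3]{B}.

\begin{lemma}\label{dw}
Let $(S,\cdot)$ be a left amenable semigroup. Then $d^*(A)=d_w(A)\leq d_t(A)$ for all $A\subseteq S$.
\end{lemma}

\begin{proof}
If $\nu\in LIM(S)$, then $\nu(A)$ is the value of $\nu$ at the function $s\mapsto\frac1m|\{i:a_is\in A\}|$, so it is at most the maximum of that function. Hence $d^*(A)\leq d_w(A)$.

By Day's theorem (\cite[Section 5]{D}; see also \cite{N}), there is a net $\langle\phi_\alpha\rangle$ of convex combinations of point masses with $\|x\phi_\alpha-\phi_\alpha\|\to0$ for every $x\in S$. By approximation we may take the coefficients to be rational. Write $\phi_\alpha=\frac1m\sum_{i=1}^m\delta_{a_i}$, and choose $s\in S$ so that $\psi_\alpha=\frac1m\sum_{i=1}^m\delta_{a_is}$ has $\psi_\alpha(A)\geq d_w(A)$. Taking images under $\rho_s$ commutes with the action of $S$ and does not increase norms, so $\|x\psi_\alpha-\psi_\alpha\|\to 0$ for every $x$. Any cluster point $\nu$ of $\langle\psi_\alpha\rangle$ is thus a left invariant mean with $\nu(A)\geq d_w(A)$.
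\end{proof}

\section{The right cancellative quotient}

A semigroup is {\it left reversible\/} if any two of its right ideals meet. Every finite intersection of right ideals is then a right ideal. A left invariant mean gives measure $1$ to each right ideal $R$, because $x^{-1}R=S$ for $x\in R$. So left amenable semigroups are left reversible.

\begin{definition}
Let $(S,\cdot)$ be a left reversible semigroup. For $a,b\in S$, write $a\sim b$ when $au=bu$ for some $u\in S$.
\end{definition}

This relation was used to study amenability by Granirer \cite{G} and Klawe \cite{K}. We recall its basic properties.

\begin{lemma}\label{basic}
Let $(S,\cdot)$ be a left reversible semigroup.
\begin{itemize}
\item[(1)] Every right ideal of $S$ is thick.
\item[(2)] If $a_i\sim b_i$ for $1\leq i\leq m$, then a single $u\in S$ satisfies $a_iu=b_iu$ for all $i$.
\item[(3)] The relation $\sim$ is a congruence, and $T=S/{\sim}$ is right cancellative and left reversible. If $S$ is left amenable, so is $T$.
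\item[(4)] If $h:S\to T$ is the projection and $B\subseteq T$, then $d_t(h^{-1}[B])\leq d_t(B)$ and $d_w(h^{-1}[B])=d_w(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $R$ be a right ideal. For $a\in S$, the set $a^{-1}R$ is nonempty because $aS$ meets $R$, and so it is a right ideal. Hence $\bigcap_{a\in F}a^{-1}R\neq\emp$ for each $F\in\pf(S)$.

(2) Intersect the right ideals $\{u:a_iu=b_iu\}$.

(3) Transitivity follows from (2). Suppose that $a\sim b$ and $c\in S$. Plainly $ca\sim cb$. By (1), some $cv$ belongs to $\{u:au=bu\}$, so $ac\sim bc$. Conversely, $ac\sim bc$ implies $a\sim b$ by definition. Left reversibility and left amenability pass to homomorphic images.

(4) We have $as\in h^{-1}[B]$ if and only if $h(a)h(s)\in B$. Every finite sequence in $T$ lifts to $S$, and a sequence without repetitions lifts to one without repetitions.
\end{proof}

We call $T$ the {\it right cancellative quotient\/} of $S$, and $h$ will always be the projection onto it. The next construction is taken from the proof of Theorem \ref{GHS} in \cite{GHS}.

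\begin{lemma}\label{lift}
Let $(S,\cdot)$ be a left reversible semigroup whose right cancellative quotient $T$ satisfies SFC. Let $H\in\pf(S)$ and $\epsilon>0$. There is $K\in\pf(S)$ such that, for every $s\in S$, the set $Ks$ is $(H,\epsilon)$-invariant and $|Ks|=|K|$.
\end{lemma}

\begin{proof}
Take an $(h[H],\epsilon)$-invariant set $F\subseteq T$ and a set $K_0\subseteq S$ which $h$ maps bijectively onto $F$. By Lemma \ref{basic}(2), choose $u$ such that $xku=k'u$ whenever $x\in H$, $k,k'\in K_0$, and $xk\sim k'$. Put $K=K_0u$. Every right translation is injective on $K_0$, so $|Ks|=|K|=|F|$. If $x\in H$, $k'\in K_0$, and $h(k')\in h(x)F$, then $k'us\in xKs$. Therefore $|Ks\setminus xKs|\leq|F\setminus h(x)F|<\epsilon|Ks|$.
\end{proof}

\begin{theorem}[Klawe]\label{klawe}
Let $(S,\cdot)$ be a left amenable semigroup with right cancellative quotient $T$. The following statements are equivalent.
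\begin{itemize}
\item[(a)] $S$ satisfies SFC.
\item[(b)] $T$ is left cancellative.
\item[(c)] $T$ satisfies SFC.
\end{itemize}
\end{theorem}

\begin{proof}
That (a) implies (b) is in \cite[Theorem 2.2]{K}; see also \cite[Lemma 3.8]{GHS}. Left cancellative left amenable semigroups satisfy SFC by \cite[Corollary 3.6]{N}, so (b) implies (c). Lemma \ref{lift} shows that (c) implies (a).
\end{proof}

Thus a failure of SFC gives one failure of left cancellation in $T$. We now amplify this to obtain left translations with arbitrarily large fibers.

\begin{lemma}\label{fibers}
Let $(T,\cdot)$ be a left reversible, right cancellative semigroup which is not left cancellative, and let $m\in\ben$. There exist $y\in T$ and $E\subseteq T$ such that $|E|=m$, $|yE|=1$, and the elements $y,y^2,y^3,\ldots$ are distinct. In particular, $T$ is infinite.
\end{lemma}

\begin{proof}
Choose $a\neq b$ and $c$ with $ca=cb$. We construct sets $E_n$ with $|E_n|=2^n$ and $|c^nE_n|=1$, starting with $E_1=\{a,b\}$. Given $E_n$, use Lemma \ref{basic}(1) to choose $u$ with $E_nu\subseteq caT$. By right cancellation, $|E_nu|=2^n$, and each point $cav$ of $caT$ has the two distinct preimages $av$ and $bv$ under $\lambda_c$. Let $E_{n+1}$ consist of two preimages of each point of $E_nu$. Then $|E_{n+1}|=2^{n+1}$, and $c^{n+1}E_{n+1}=c^nE_nu$ is a singleton.

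Suppose that $c^{i+p}=c^i$ with $i,p\in\ben$. Then $\lambda_{c^p}$ fixes each point of $c^iT$. Choosing $u$ with $au,bu\in c^iT$, we get $au=c^pau=c^pbu=bu$, contrary to right cancellation. So the powers of $c$ are distinct. Take $y=c^m$ and let $E$ be any $m$-element subset of $E_m$.
\end{proof}

\section{Banach density is a limit of translation densities}

The densities $d_w$ and $d_t$ differ only in whether repetitions are allowed. A left translation with large fibers can turn a set into a list with prescribed repetitions.

\begin{lemma}\label{unfold}
Let $(S,\cdot)$ be a left reversible semigroup whose right cancellative quotient $T$ is not left cancellative. Let $A\subseteq S$ and $\epsilon>0$. There is a right ideal $R$ of $S$ such that $d_t(x^{-1}A)<d_w(A)+\epsilon$ for every $x\in R$.
\end{lemma}

\begin{proof}
Choose $a_1,\ldots,a_m\in S$ such that
$$\gamma=\max_{s\in S}\frac{|\{i:a_is\in A\}|}{m}<d_w(A)+\epsilon\,.$$
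By Lemma \ref{fibers}, choose $y,z\in T$ and $E\subseteq T$ with $|E|=m$ and $yE=\{z\}$. Let $R=h^{-1}[yT]$, let $x\in R$, and write $h(x)=yv$.

Since $vT$ is thick in $T$, there is $p\in T$ with $Ep\subseteq vT$. As $|Ep|=m$, there is an $m$-element set $E'\subseteq T$ with $vE'=Ep$. Then $h(x)E'=\{zp\}$. It follows that each point $zpq$ of $zpT$ has at least $m$ preimages under $\lambda_{h(x)}$, namely the points of $E'q$.

The right ideal $h^{-1}[zpT]$ is thick in $S$, so there is $u\in S$ with $h(a_iu)\in zpT$ for all $i$. By the preceding paragraph, we can successively choose $c_1,\ldots,c_m\in S$ so that $xc_i\sim a_iu$ and the elements $h(c_i)$ are distinct. By Lemma \ref{basic}(2), choose $u'$ with $xc_iu'=a_iuu'$ for all $i$.

The set $F=\{c_1u',\ldots,c_mu'\}$ has $m$ elements, because the $c_i$ are pairwise inequivalent. For any $s\in S$, we have $c_iu's\in x^{-1}A$ if and only if $a_i(uu's)\in A$, and this happens for at most $\gamma m$ indices $i$. Hence $d_t(x^{-1}A)\leq\gamma$.
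\end{proof}

The right ideals of a left amenable semigroup generate a filter. Our first main result says that $d^*(A)$ is the limit of $d_t(x^{-1}A)$ along this filter.

\begin{theorem}\label{limit}
Let $(S,\cdot)$ be any left amenable semigroup, and let $A\subseteq S$. Then
$$d^*(A)=\inf_{x\in S}d_t(x^{-1}A)\,.$$
Moreover, for each $\epsilon>0$ there is a right ideal $R$ of $S$ such that $d_t(x^{-1}A)<d^*(A)+\epsilon$ for all $x\in R$.
\end{theorem}

\begin{proof}
By Lemma \ref{dw}, $d^*(A)=d^*(x^{-1}A)\leq d_t(x^{-1}A)$ for all $x$, so only the last assertion needs proof. If $S$ satisfies SFC, then $R=S$ works by Theorem \ref{GHS}. Otherwise, by Theorem \ref{klawe}, Lemma \ref{unfold} applies, and $d_w(A)=d^*(A)$ by Lemma \ref{dw}.
\end{proof}

For a left amenable semigroup, the two parts of \cite[Question 1.19]{GHS} are therefore equivalent.

\begin{corollary}\label{samequestion}
Let $(S,\cdot)$ be a left amenable semigroup. Then $d_t=d^*$ if and only if $d_t(x^{-1}A)\geq d_t(A)$ for all $x\in S$ and $A\subseteq S$.
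\end{corollary}

\begin{proof}
Necessity follows from the invariance of $d^*$. For sufficiency, Theorem \ref{limit} gives $d^*\geq d_t$, and Lemma \ref{dw} gives the reverse inequality.
\end{proof}

\section{When translation density and Banach density differ}

In this section we prove the converse of Theorem \ref{GHS}. To make $d_t(A)$ large, we put into $A$ most of a right translate of every finite set. To keep $d^*(A)$ small, we place these translates far apart and discard a small part of each. Solecki \cite{So} found a similar gap between $d_w$ and $d_t$ in groups with a nonabelian free subgroup (see \cite[Theorem 3.1]{B}). Such groups are not amenable, and in amenable groups there is no gap. Here the gap will come from the failure of left cancellation.

We first separate the translates. For groups, transfinite constructions of this kind are familiar from Chou \cite{C}.

\begin{lemma}\label{separate}
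Let $(T,\cdot)$ be a right cancellative left amenable semigroup of infinite cardinality $\kappa$.
\begin{itemize}
\item[(1)] If $X\subseteq T$ and $|X|<\kappa$, then $d^*(X)=0$ and $T\setminus X$ is thick.
\item[(2)] For any family $\langle J_\alpha\rangle_{\alpha<\kappa}$ in $\pf(T)$, there are $s_\alpha\in T$ such that the sets $J_\alpha s_\alpha$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $D=\{c\in T:cX\cap X\neq\emp\}$. An equation $cx=x'$ has at most one solution $c$, so $|D|\leq|X\times X|<\kappa$. Choose $c_1,c_2,\ldots$ inductively so that $c_jc_{j-1}\cdots c_i\notin D$ whenever $i\leq j$. This is possible because, by right cancellation, each of the $j$ conditions on $c_j$ excludes at most $|D|$ elements.

Put $a_j=c_j\cdots c_1$. If $i<j$ and $a_is,a_js\in X$, then $c_j\cdots c_{i+1}\in D$, which is false. So the sets $a_j^{-1}X$ are pairwise disjoint. Any $\nu\in LIM(T)$ gives each of them measure $\nu(X)$, so $\nu(X)=0$. For $F\in\pf(T)$, the set $\bigcup_{f\in F}f^{-1}X$ is then $\nu$-null, and any $s$ outside it has $Fs\subseteq T\setminus X$.

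(2) Choose the $s_\alpha$ by transfinite recursion, applying (1) at stage $\alpha$ to $X=\bigcup_{\gamma<\alpha}J_\gamma s_\gamma$.
\end{proof}

The next lemma is the main step. Its bounds do not depend on the sizes or shapes of the sets $V_\alpha$.

\begin{lemma}\label{thin}
Let $(T,\cdot)$ be a left reversible, right cancellative semigroup which is not left cancellative, and let $N\in\ben$. There is $Y_N\in\pf(T)$ with the following property. If $\langle V_\alpha\rangle_{\alpha\in I}$ is a family in $\pf(T)$ for which the sets $V_\alpha\cup Y_NV_\alpha$ are pairwise disjoint, then there are $L,W\subseteq T$ such that
$$d_t(L)\leq\frac1N\,,\quad d_t(W)\leq\frac1N\,,\quad\hbox{and}\quad|V_\alpha\setminus(L\cup W)|\leq\frac{|V_\alpha|}{N}\ \hbox{ for all }\alpha\in I\,.$$
\end{lemma}

\begin{proof}
Take $y$ and $E$ from Lemma \ref{fibers} with $|E|=N^3$, and let $Y=Y_N=\{y,y^2,\ldots,y^N\}$, so that $|Y|=N$. Given the family, put $V=\bigcup_\alpha V_\alpha$ and
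$$L=\big\{v\in V:|\{v'\in V:yv'=yv\}|\leq N^2\big\},\quad M=V\setminus L,\quad W=M\setminus YM\,.$$

Each fiber of $\lambda_y$ contains at most $N^2$ points of $L$. For every $s\in T$, the map $\rho_s$ sends $E$ injectively into a single fiber of $\lambda_y$. So $|E\cap Ls^{-1}|\leq N^2$, and $d_t(L)\leq1/N$.

If $1\leq i<j\leq N$ and $y^is\in W$, then $y^js\in y^{j-i}M\subseteq YM$, so $y^js\notin W$. Thus $|Y\cap Ws^{-1}|\leq1$ for every $s$, and $d_t(W)\leq1/N$.

Finally, let $M_\alpha=M\cap V_\alpha$. If $v\in M_\alpha$, then more than $N^2$ points $v'\in V$ satisfy $yv'=yv$. All of them lie in $M$, and all of them lie in $V_\alpha$ because the sets $yV_\gamma$ are pairwise disjoint. Hence $|yM_\alpha|\leq|V_\alpha|/N^2$. Since $|y^iM_\alpha|\leq|yM_\alpha|$ for each $i\geq1$, we get $|YM_\alpha|\leq|V_\alpha|/N$. A point of $V_\alpha\setminus(L\cup W)$ lies in $YM_\gamma$ for some $\gamma$, and the disjointness hypothesis forces $\gamma=\alpha$. This proves the last inequality.
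\end{proof}

When we pull these sets back from $T$ to $S$, the sizes of the equivalence classes matter.

\begin{definition}
Let $(S,\cdot)$ be a left reversible semigroup, and let $n\in\ben$. Then $P_n(S)$ is the union of the $\sim$-classes which have more than $n$ elements.
\end{definition}

By Lemma \ref{basic}(2), $P_n(S)=\emp$ if and only if every $\rho_s$ is at most $n$-to-one. In particular, $P_1(S)=\emp$ if and only if $S$ is right cancellative.

\begin{theorem}\label{gap}
Let $(S,\cdot)$ be a left amenable semigroup which does not satisfy SFC. Let $n\in\ben$ and $\epsilon>0$.
\begin{itemize}
\item[(1)] If $P_n(S)$ is not thick, then $d_t$ is not subadditive, and so $d_t\neq d^*$.
\item[(2)] If $P_n(S)=\emp$, there is $A\subseteq S$ with $d^*(A)<\epsilon$ and $d_t(A)>1-\epsilon$.
\item[(3)] If $P_n(S)=\emp$ and $S$ is countable, there is $A\subseteq S$ with $d^*(A)=0$ and $d_t(A)>1-\epsilon$.
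\end{itemize}
\end{theorem}

\begin{proof}
The right cancellative quotient $T$ is left amenable. It is not left cancellative by Theorem \ref{klawe}, so $\kappa=|T|$ is infinite. Enumerate $\pf(T)$ as $\langle F_\alpha\rangle_{\alpha<\kappa}$, and let $Q=h[P_n(S)]$. In each part we shall choose elements $s_\alpha\in T$ and put
$$V_\alpha=F_\alpha s_\alpha\qquad\hbox{and}\qquad U=\bigcup_{\alpha<\kappa}(F_\alpha\cap Q)s_\alpha\,.$$
We claim that, for any such choice, any $N\in\ben$, and any $B$ with $U\subseteq B\subseteq T$,
\begin{equation}\tag{$*$}
\hbox{if }|V_\alpha\setminus B|\leq|V_\alpha|/N\hbox{ for all }\alpha,\hbox{ then }d_t(h^{-1}[B])\geq1-n/N\,.
\end{equation}
Indeed, let $K\in\pf(S)$. Choose $\alpha$ with $h[K]=F_\alpha$ and $s\in S$ with $h(s)=s_\alpha$. As $\rho_{s_\alpha}$ is injective, at most $|F_\alpha|/N$ elements $f\in F_\alpha$ have $fs_\alpha\notin B$. None of them is in $Q$, so each has at most $n$ preimages in $S$. Therefore at most $n|F_\alpha|/N\leq n|K|/N$ elements $k\in K$ have $ks\notin h^{-1}[B]$. This proves $(*)$.

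(1) Since $P_n(S)=h^{-1}[Q]$ is not thick, neither is $Q$. Fix $G\in\pf(T)$ such that $Gf\not\subseteq Q$ for all $f\in T$. Let $N\in\ben$. By Lemma \ref{separate}(2), choose the $s_\alpha$ so that the sets $V_\alpha\cup Y_NV_\alpha\cup GV_\alpha$ are pairwise disjoint. Take $L$ and $W$ from Lemma \ref{thin}.

We show that $Gu\not\subseteq U$ for each $u\in U$. Write $u=fs_\alpha$ with $f\in F_\alpha$, and choose $g\in G$ with $gf\notin Q$. We have $gu\in GV_\alpha$. If $gu$ were in $U$, disjointness would put it in $(F_\alpha\cap Q)s_\alpha$, and cancelling $s_\alpha$ would give $gf\in Q$. So $gu\notin U$.

Consequently, for any fixed $z\in T$, no right translate of $\{z\}\cup Gz$ is contained in $U$. Thus $d_t(U)\leq1-1/(|G|+1)$. By Lemma \ref{basic}(4),
$$d_t(h^{-1}[U])+d_t(h^{-1}[L])+d_t(h^{-1}[W])\leq1-\frac1{|G|+1}+\frac2N\,.$$
By $(*)$, the union of these three sets has translation density at least $1-n/N$. For $N>(n+2)(|G|+1)$, subadditivity fails.

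(2) Carry out the same construction, noting that now $Q=U=\emp$. Let $A=h^{-1}[L\cup W]$. Then $d_t(A)\geq1-n/N$, while Lemmas \ref{dw} and \ref{basic}(4) give $d^*(A)\leq d_t(L)+d_t(W)\leq2/N$. Take $N$ large.

(3) Now $\kappa=\omega$, and again $U=\emp$. Choose the $s_j$ so that the sets $V_j\cup\bigcup_{1\leq N\leq j}Y_NV_j$, for $j<\omega$, are pairwise disjoint. For each $N\in\ben$, Lemma \ref{thin} applies to $\langle V_j\rangle_{j\geq N}$ and gives sets $L_N$ and $W_N$. Put
$$B_N=L_N\cup W_N\cup\bigcup_{j<N}V_j\,.$$
Then $|V_j\setminus B_N|\leq|V_j|/N$ for every $j$. Finite sets have Banach density $0$ by Lemma \ref{separate}(1), so $d^*(B_N)\leq2/N$.

Fix $N>n/\epsilon$, and let $B=\bigcap_{i=1}^\infty B_{2^iN}$. Then $d^*(B)=0$, and for each $j$,
$$|V_j\setminus B|\leq\sum_{i=1}^\infty\frac{|V_j|}{2^iN}=\frac{|V_j|}{N}\,.$$
The set $A=h^{-1}[B]$ has $d_t(A)>1-\epsilon$ by $(*)$, and $d^*(A)=d^*(B)=0$ by Lemmas \ref{dw} and \ref{basic}(4).
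\end{proof}

The gap in (3) is as large as possible, because $d_t(A)=1$ implies $d^*(A)=1$ by \cite[Theorem 2.10]{GHS}.

\begin{corollary}\label{converse}
Let $(S,\cdot)$ be a left amenable semigroup which is right cancellative or, more generally, for which some $P_n(S)$ is not thick. The following statements are equivalent.
\begin{itemize}
\item[(a)] $S$ satisfies SFC.
\item[(b)] $d_t(A)=d^*(A)$ for all $A\subseteq S$.
\item[(c)] $d_t$ is subadditive.
\item[(d)] $d_t(x^{-1}A)\geq d_t(A)$ for all $x\in S$ and $A\subseteq S$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{GHS} shows that (a) implies (b). Since $d^*$ is subadditive, (b) implies (c), and (c) implies (a) by Theorem \ref{gap}(1). Statements (b) and (d) are equivalent by Corollary \ref{samequestion}.
\end{proof}

Klawe \cite{K} constructed a left amenable semigroup which is right cancellative but not left cancellative, and Takahashi \cite{T} found a finitely generated one. Here is a simple variant of Klawe's example. Let $\Omega$ be the additive group of finitely supported sequences in $\bez/2\bez$. Let $\sigma:\Omega\to\Omega$ delete the first coordinate, and let $\tau_u(v)=u+v$. Since $\sigma\tau_u=\tau_{\sigma(u)}\sigma$, the maps $\tau_u\sigma^k$ with $u\in\Omega$ and $k\geq0$ form a countable semigroup under composition. It is right cancellative because these maps are onto. It is not left cancellative because $\sigma\tau_{(1,0,0,\ldots)}=\sigma\tau_0$.

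To check left amenability, let $\Omega_r$ consist of the sequences supported on the first $r$ coordinates. Let $\phi_r$ be the distribution of $\sigma^k\tau_u$ when $(k,u)$ is uniform in $\{1,\ldots,r\}\times\Omega_{2r}$. For fixed $k$, the sequence $\sigma^k(u)$ is uniform in $\Omega_{2r-k}$, so $\tau_v\phi_r=\phi_r$ for all $v\in\Omega_r$. Also $\|\sigma\phi_r-\phi_r\|\leq2/r$. Hence every cluster point of $\langle\phi_r\rangle$ is a left invariant mean.

\begin{corollary}\label{answer}
There is a countable, right cancellative, left amenable semigroup $S$ such that, for each $\epsilon>0$, there are $A\subseteq S$ and $x\in S$ with
$$d^*(A)=0,\qquad d_t(x^{-1}A)<\epsilon,\qquad\hbox{and}\qquad d_t(A)>1-\epsilon\,.$$
\end{corollary}

\begin{proof}
The semigroup just described fails SFC by Theorem \ref{klawe}. Apply Theorem \ref{gap}(3) and then Theorem \ref{limit}.
\end{proof}

The hypothesis on $P_n(S)$ in Corollary \ref{converse} cannot be weakened by any condition that involves only the quotient and the sizes of the finite classes, as the following examples show.

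\begin{theorem}\label{inflate}
Let $(T,\cdot)$ be a left amenable, right cancellative semigroup which is not left cancellative, and let $\varphi:T\to\ben$. Give
$$S=\{(a,i):a\in T\hbox{ and }1\leq i\leq\varphi(a)\}$$
the operation $(a,i)(b,j)=(ab,1)$. Then $S$ is left amenable and does not satisfy SFC. One has $d_t=d^*$ in $S$ if and only if $P_n(S)$ is thick for every $n$.
\end{theorem}

\begin{proof}
A left invariant mean on $T$, transferred to $T\times\{1\}$, is left invariant on $S$. Also $(a,i)\sim(b,j)$ if and only if $a=b$. So the right cancellative quotient of $S$ is $T$, and SFC fails by Theorem \ref{klawe}. If $d_t=d^*$, then every $P_n(S)$ is thick by Theorem \ref{gap}(1).

Conversely, assume that every $P_n(S)$ is thick, and let $x_1,\ldots,x_m\in S$. Choose $u\in S$ with $x_iu\in P_m(S)$ for all $i$, and write $x_iu=(b_i,1)$. Then $\varphi(b_i)>m$, so the pairs $(b_i,i)$ are $m$ distinct elements of $S$. They satisfy $(b_i,i)s=x_ius$ for every $s\in S$. It follows that $d_t\leq d_w$, and Lemma \ref{dw} completes the proof.
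\end{proof}

For instance, if $T$ is countable and $\varphi$ is injective, then every $P_n(S)$ is thick by Lemma \ref{separate}(1). So $d_t=d^*$ can hold without SFC even when every $\rho_s$ is finite-to-one. We leave two points open.

\begin{question}
Can countability be dropped from Theorem \ref{gap}(3)? If $S$ is left amenable and every $P_n(S)$ is thick, does subadditivity of $d_t$ imply that $d_t=d^*$?
\end{question}

\section{Translation density detects left amenability}

It is observed in \cite{GHS} that $d_t$ is not subadditive on a free semigroup with two generators. The same holds for the free group \cite[Example 3.2]{B}. We show here that subadditivity fails in every semigroup which is not left amenable.

The first lemma adapts to semigroups the contraction property of irreducible affine flows, which is due to Furstenberg and Glasner; see \cite[Chapter III]{Gl}. Zorn's Lemma provides a set $C$ as in its statement.

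\begin{lemma}\label{contract}
Let $(S,\cdot)$ be a semigroup, and let $C$ be minimal among the nonempty compact convex $S$-invariant subsets of $MN(S)$. Let $O$ be a relatively open subset of $C$ containing an extreme point $\xi$ of $C$, and let $\delta>0$. There are $a_1,\ldots,a_m\in S$ such that $|\{i:a_ic\notin O\}|<\delta m$ for every $c\in C$.
\end{lemma}

\begin{proof}
We may assume that $O\neq C$. By Milman's converse to the Krein--Milman Theorem, every extreme point of the closed convex hull of $C\setminus O$ lies in $C\setminus O$. So $\xi$ is not in that hull. Separating $\xi$ from it and normalizing, we get a continuous affine function $\ell$ on $C$ with $\min_C\ell=0$ and $\ell\geq1$ on $C\setminus O$.

For each $c\in C$, the closed convex hull of $Sc$ is $C$ by minimality, so $\ell(xc)<\delta$ for some $x\in S$. By compactness there are $x_1,\ldots,x_k$ such that the compact convex set $\{(\ell(x_1c),\ldots,\ell(x_kc)):c\in C\}$ misses $[\delta,\infty)^k$. Strictly separating these two sets in $\ber^k$ gives a probability vector $(p_1,\ldots,p_k)$ with $\max_{c\in C}\sum_jp_j\ell(x_jc)<\delta$. Since the inequality is strict, the $p_j$ may be taken rational. Repeating the $x_j$ accordingly, we obtain $a_1,\ldots,a_m$ with $\sum_i\ell(a_ic)<\delta m$ for all $c\in C$. This sum is at least $|\{i:a_ic\notin O\}|$.
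\end{proof}

\begin{lemma}\label{twonull}
Let $(S,\cdot)$ be a semigroup which is not left amenable. There is $A\subseteq S$ with $d_w(A)=d_w(S\setminus A)=0$.
\end{lemma}

\begin{proof}
Take $C$ as in Lemma \ref{contract}. It is not a singleton, so it has two distinct extreme points. Let $O_0$ and $O_1$ be disjoint open neighborhoods of them in $C$. Fix $c_0\in C$, and let $A=\{x\in S:xc_0\in O_1\}$. Applying Lemma \ref{contract} to $O_0$ and the points $c=sc_0$ gives $d_w(A)=0$. Applying it to $O_1$ gives $d_w(S\setminus A)=0$.
\end{proof}

In particular, a group $G$ on which $d_w$ is subadditive is amenable. This implication is recorded as open in \cite[Section 3]{B}, with a reference to \cite[Section 7]{So}, and is proved there when $d_w$ is subadditive on $\bez\times G$. A related theorem of Moore \cite{M} says that amenability of a group can be tested one subset at a time.

For $d_t$ we must also eliminate repetitions. In groups Lemma \ref{unfold} is not available, and we use a random partition instead. We need two standard facts. Hoeffding's inequality \cite{Hoe} says that a sum of at most $r$ independent $\{0,1\}$-valued variables exceeds its mean by at least $a>0$ with probability at most $\exp(-2a^2/r)$. The Lov\'asz Local Lemma \cite[Chapter 5]{AS} concerns finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. It says that if $ep(D+1)\leq1$, then with positive probability none of them occurs.

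\begin{lemma}\label{groups}
Let $G$ be a group which is not amenable, and let $n\in\ben$. There is a finite partition $G=\bigcup_{i=1}^mA_i$ with $\sum_{i=1}^md_t(A_i)\leq3/n$.
\end{lemma}

\begin{proof}
Take $C\subseteq MN(G)$ as in Lemma \ref{contract}, and let $\xi$ be an extreme point of $C$. Its orbit is infinite, since the average of a finite orbit would be a left invariant mean. So there are an $n$-element set $K\subseteq G$ and an open neighborhood $O$ of $\xi$ in $C$ such that the sets $k^{-1}O$, for $k\in K$, are pairwise disjoint. Take $a_1,\ldots,a_m$ from Lemma \ref{contract} with $\delta=1/2$, and put
$$B_i=\{x\in G:a_ix\xi\in O\}\,.$$
Each $x\in G$ lies in $B_i$ for more than $m/2$ indices $i$. For each $s\in G$, at most one $k\in K$ has $ks\xi\in O$, so $|a_i^{-1}Ks\cap B_i|\leq1$.

Choose $r\in\ben$ so large that $e\cdot\exp(-2r/m^2)\cdot(mn^2r^2+1)\leq1$. As $G$ is infinite, there are pairwise disjoint translates $Ku_1,\ldots,Ku_r$. Let $F_i=a_i^{-1}\bigcup_{j=1}^rKu_j$. Then $|F_i|=nr$, and $|F_is\cap B_i|\leq r$ for all $s\in G$.

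Color each $x\in G$ independently, with a color chosen uniformly from $\{i:x\in B_i\}$. Let ${\mathcal E}_{i,s}$ be the event that at least $3r/m$ points of $F_is$ receive color $i$. The number of such points is a sum of at most $r$ independent $\{0,1\}$-valued variables and has mean at most $2r/m$. So ${\mathcal E}_{i,s}$ has probability at most $\exp(-2r/m^2)$. This event depends only on the colors in $F_is$, and $F_is$ meets $F_js'$ for at most $m(nr)^2$ pairs $(j,s')$.

By the Local Lemma, any finitely many of these events can be avoided. The space of colorings is a product of finite sets and the events are clopen, so by compactness some coloring avoids all of them. Let $A_i$ be its $i$th color class. The set $F_i$ shows that $d_t(A_i)\leq3/(mn)$.
\end{proof}

\begin{theorem}\label{partition}
Let $(S,\cdot)$ be any semigroup. The infimum of $\sum_{i=1}^md_t(A_i)$ over all finite partitions $S=\bigcup_{i=1}^mA_i$ is $1$ if $S$ is left amenable, and is $0$ otherwise. In particular, if $d_t$ is subadditive, then $S$ is left amenable.
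\end{theorem}

\begin{proof}
If $\nu\in LIM(S)$, then $\sum_id_t(A_i)\geq\sum_i\nu(A_i)=1$ by Lemma \ref{dw}, and the trivial partition attains this bound. So assume that $S$ is not left amenable, and let $\epsilon>0$.

Suppose first that $S$ has disjoint right ideals $R$ and $R'$. A singleton in $R'$ shows that $d_t(R)=0$, and a singleton in $R$ shows that $d_t(S\setminus R)=0$. We may therefore assume that $S$ is left reversible. Let $T$ be its right cancellative quotient.

Suppose next that $T$ is not left cancellative, and take $A$ from Lemma \ref{twonull}. Apply Lemma \ref{unfold} to $A$ and to $S\setminus A$, and choose $x$ in both of the resulting right ideals. Then $x^{-1}A$ and $x^{-1}(S\setminus A)$ partition $S$, and each has translation density less than $\epsilon$.

Finally, suppose that $T$ is cancellative. By Ore's theorem \cite[Section 1.10]{CP}, the cancellative left reversible semigroup $T$ embeds in a group $G=TT^{-1}$. Every finite set $\{a_1b_1^{-1},\ldots,a_kb_k^{-1}\}\subseteq G$, with $a_j,b_j\in T$, is moved into $T$ by right multiplication by any element of $\bigcap_jb_jT$. This has two consequences. First, for $B\subseteq G$, the translation density of $B\cap T$ in $T$ is at most that of $B$ in $G$. Second, $G$ is not amenable. Otherwise its F\o lner sets could be moved into $T$, so $T$ would satisfy SFC, and by Lemma \ref{lift} so would $S$.

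By Lemma \ref{groups}, there is a finite partition $G=\bigcup_iA_i$ with $\sum_id_t(A_i)<\epsilon$. By Lemma \ref{basic}(4), the sets $h^{-1}[A_i\cap T]$ form a partition of $S$ with the same bound.
\end{proof}

We obtain a characterization of SFC in which no amenability is assumed.

\begin{corollary}\label{subadd}
Let $(S,\cdot)$ be a right cancellative semigroup or, more generally, a semigroup for which there is $n\in\ben$ such that every $\rho_s$ is at most $n$-to-one. Then $S$ satisfies SFC if and only if $d_t$ is subadditive.
\end{corollary}

\begin{proof}
Either condition implies that $S$ is left amenable, the second by Theorem \ref{partition}. Then $P_n(S)=\emp$ for some $n$, and Corollary \ref{converse} applies.
\end{proof}

\section{When every invariant mean is a limit along a F\o lner net}

We turn to the other equality in Theorem \ref{GHS}. The statement $d=d^*$ says that each characteristic function has the same maximum on $LIM_0(S)$ as on $LIM(S)$. It would follow from the statement that $LIM(S)$ is the closed convex hull of $LIM_0(S)$. This is known for left cancellative semigroups from \cite{HS}, and is asked in general in \cite[Question 1.15]{GHS}. The still stronger equality $LIM_0(S)=LIM(S)$ was proved by Hindman and Strauss \cite{HS} for $(\ben,+)$, and by Hopfensperger \cite{H} for discrete amenable groups.

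We settle both matters for all semigroups satisfying SFC. Following \cite{HS} and \cite{H}, we form averages by taking disjoint unions of almost invariant sets. Lemma \ref{lift} lets us use sets of exactly the same size.

\begin{lemma}\label{diffuse}
Let $(S,\cdot)$ be a semigroup satisfying SFC. If $\nu\in LIM(S)$ vanishes on finite sets, then $\nu\in LIM_0(S)$.
\end{lemma}

\begin{proof}
Let $H\in\pf(S)$, $\epsilon>0$, and $f_1,\ldots,f_r\in l_\infty(S)$. It is enough to find an $(H,\epsilon)$-invariant set $F$ with $|\mu_F(f_j)-\nu(f_j)|<3\epsilon$ for all $j$. Such sets, indexed by these data, form a F\o lner net whose averages converge to $\nu$.

By Theorem \ref{klawe}, we may take $K$ as in Lemma \ref{lift}. Define
$$g_j(s)=\mu_{Ks}(f_j)=\frac1{|K|}\sum_{k\in K}f_j(ks)\,.$$
By invariance, $\nu(g_j)=\nu(f_j)$. Partition $S$ into nonempty sets $C_1,\ldots,C_p$ on each of which every $g_j$ varies by at most $\epsilon$, and choose $z_i\in C_i$. Then $|\nu(f_j)-\sum_i\nu(C_i)g_j(z_i)|\leq\epsilon$. So there are nonnegative integers $m_1,\ldots,m_p$ with sum $m>0$ such that $m_i=0$ whenever $\nu(C_i)=0$, and
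$$\Big|\nu(f_j)-\sum_{i=1}^p\frac{m_i}{m}g_j(z_i)\Big|<2\epsilon\quad\hbox{for all }j\,.$$

For a finite set $X$, the set $\{s:Ks\cap X\neq\emp\}=\bigcup_{k\in K}k^{-1}X$ is $\nu$-null, so it contains no $C_i$ with $m_i>0$. We can therefore successively choose $s_1,\ldots,s_m$, with exactly $m_i$ of them in $C_i$, so that the sets $Ks_l$ are pairwise disjoint. Let $F$ be their union. For $x\in H$ we have $F\setminus xF\subseteq\bigcup_l(Ks_l\setminus xKs_l)$, so $F$ is $(H,\epsilon)$-invariant. Since the sets $Ks_l$ have equal size, $\mu_F(f_j)=\frac1m\sum_lg_j(s_l)$, which differs from $\nu(f_j)$ by less than $3\epsilon$.
\end{proof}

\begin{lemma}\label{atomic}
Let $(S,\cdot)$ be a left amenable semigroup with a finite minimal left ideal $L$. For each $s\in S$, the set $Ls$ is a finite minimal left ideal and $\mu_{Ls}\in LIM_0(S)$. Moreover, $LIM(S)$ is the weak* closed convex hull of $\{\mu_{Ls}:s\in S\}$.
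\end{lemma}

\begin{proof}
For $l\in L$ we have $Sl=L$, and hence $S(ls)=Ls$. So $Ls$ is a minimal left ideal.

Let $x\in S$ and $l\in L$. By Lemma \ref{basic}(1), choose $u$ with $Lu\subseteq xS$. The left ideal $Lul$ is contained in $L$, so $L=Lul\subseteq xSl=xL$. Thus each $\lambda_x$ permutes $L$. So $\mu_L$ is left invariant, and the constant net with value $L$ shows that $\mu_L\in LIM_0(S)$.

Every $\nu\in LIM(S)$ satisfies $\nu(\{xl\})=\nu(x^{-1}\{xl\})\geq\nu(\{l\})$. As $Sl=L$ for all $l\in L$, the points of $L$ have equal $\nu$-measure. So $\mu_L$ is the only left invariant mean concentrated on $L$.

These statements apply equally to $Ls$. The image of $\mu_L$ under $\rho_s$ is left invariant and concentrated on $Ls$, so it is $\mu_{Ls}$. Hence, for $\nu\in LIM(S)$ and $f\in l_\infty(S)$,
$$\nu(f)=\nu\Big(\frac1{|L|}\sum_{l\in L}f\circ\lambda_l\Big)\leq\sup_{s\in S}\frac1{|L|}\sum_{l\in L}f(ls)=\sup_{s\in S}\mu_{Ls}(f)\,.$$
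By the Hahn--Banach Theorem, $\nu$ lies in the closed convex hull of the means $\mu_{Ls}$. The reverse inclusion holds because $LIM(S)$ is closed and convex.
\end{proof}

\begin{theorem}\label{LIM0}
Let $(S,\cdot)$ be a semigroup satisfying SFC.
\begin{itemize}
\item[(1)] The weak* closed convex hull of $LIM_0(S)$ is $LIM(S)$.
\item[(2)] $LIM_0(S)=LIM(S)$ if and only if $S$ does not have two disjoint finite left ideals.
\end{itemize}
\end{theorem}

\begin{proof}
If $\nu\in LIM(S)$ and $\nu(\{z\})>0$, then $\nu(\{xz\})\geq\nu(\{z\})$ for all $x$, so $Sz$ is a finite left ideal. Thus, if $S$ has no finite left ideal, Lemma \ref{diffuse} gives $LIM_0(S)=LIM(S)$, and both statements hold.

If $S$ has a finite left ideal, it has a finite minimal left ideal $L$, and (1) follows from Lemma \ref{atomic}. Distinct minimal left ideals are disjoint. So if $S$ does not have two disjoint finite left ideals, then $Ls=L$ for all $s$, and $LIM(S)=LIM_0(S)=\{\mu_L\}$.

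Otherwise there are disjoint finite minimal left ideals $L$ and $L'$. Here we use the obstruction from unequal atoms noted in \cite[Section 2]{H}. Choose $\gamma\in(0,1)$ with $\gamma/|L|\neq(1-\gamma)/|L'|$, and let $\nu=\gamma\mu_L+(1-\gamma)\mu_{L'}\in LIM(S)$. Fix $z\in L$ and $z'\in L'$. Every mean $\mu$ of the form $\mu_F$ satisfies
$$\mu(\{z\})\,\mu(\{z'\})\,\big(\mu(\{z\})-\mu(\{z'\})\big)=0\,,$$
and so does every weak* cluster point of such means. Since $\nu$ does not satisfy this equation, $\nu\notin LIM_0(S)$.
\end{proof}

\begin{corollary}
Let $(S,\cdot)$ be a semigroup satisfying SFC which is commutative or right cancellative. Then $LIM_0(S)=LIM(S)$.
\end{corollary}

\begin{proof}
In a commutative semigroup any two ideals meet. If $S$ is right cancellative and has a finite left ideal $L$, then $S$ is finite, since $\rho_l$ injects it into $L$ for $l\in L$. It is also left cancellative by Theorem \ref{klawe}, so it is a group and has only one left ideal. In each case Theorem \ref{LIM0}(2) applies.
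\end{proof}

\end{document}
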